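\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[inline]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}
\title{The Zero-Error Capacity of Localized Deletions at High Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $q$-ary codes that correct, with zero error, arbitrary deletions within many long windows that together cover a fraction $\tau=1-\eps$ of the codeword. If the deletions are unrestricted, no positive rate is possible for $\tau\geq 1-1/q$. We show that localization removes this threshold, and we determine the leading term of the capacity as $\tau\to1$ for every alphabet. The binary capacity is $(\frac14+o(1))\eps^2\log(1/\eps)$. For $q\geq3$, the capacity is $\eps\log(q-1)$ up to an error that is exponentially small in $1/\eps$. These rates are achieved by explicit codes with deterministic polynomial time encoding and decoding. The converse holds for all codes.
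\end{abstract}

\section{Introduction}
A receiver that loses synchronization for a while, or a user who edits a few paragraphs of a file, causes deletions in some parts of a string and leaves the other parts untouched. Kas Hanna and El Rouayheb~\cite{KE} modeled this by deletions that are localized within $z$ windows of size $w$ at unknown positions. They constructed codes with a vanishing probability of decoding failure, and posed the fundamental limits of the model as an open problem. In this paper, we study these limits when the windows cover a constant fraction of the codeword and no decoding failure is allowed.

\subsection{Related work}
The study of deletion codes goes back to Levenshtein~\cite{L66}. For a single window, Schoeny {\em et al.}~\cite{Sch} treated $w=3$ and $w=4$. Bitar {\em et al.}~\cite{Bitar} obtained zero-error codes of length $n$ with redundancy $\log n+O(w\log^2(w\log n))$ for $w=O(n/\log^2n)$. Recently, Ye and Ge~\cite{YG} reached $\log n+O(1)$ for fixed $w$. Multiple bursts and multiple substring or block edits were studied in~\cite{WKYD,NRBW,CJLW}. These works aim at small redundancy when a small part of the codeword is affected. If a window may be rewritten arbitrarily, then a code has at most $q^{\max\{0,n-2zw\}}$ codewords~\cite{YG}, so codes for substring edits cannot go past $\tau=1/2$.

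Another line of work considers a constant fraction $\tau$ of unrestricted deletions~\cite{SZ,GW}. Bukh, Guruswami, and H{\aa}stad~\cite{BGH} obtained a positive rate for $\tau<1-2/(q+\sqrt q)$. No positive rate is possible for $\tau\geq1-1/q$, since the channel may keep only the most frequent symbol, and Guruswami, He, and Li~\cite{GHL} showed that the threshold is strictly smaller. Haeupler and Shahrasbi~\cite{HS17,HS18} approached the Singleton bound over sufficiently large alphabets. Guruswami and Li~\cite{GL} showed that every $\tau<1$ can be handled if the deletions are independent of the codeword and a small probability of error is tolerated.

\subsection{Contributions}
The difficulty of the localized model is that the decoder does not know which parts of the received string were untouched. When $\tau$ is close to $1$, the windows are much longer than these parts, and the adversary can try to carve out of them a convincing piece of another codeword. We determine how much rate must be given up to prevent this.

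Our contributions are the following:
\begin{enumerate*}[label=(\roman*)]
\item We construct explicit and efficient zero-error codes of positive rate for every $\tau<1$ and every $q\geq2$.
\item We prove an upper bound on the rate of all codes, which improves on the Singleton bound for every $\tau$ and $q$.
\item We show that the two bounds have the same leading term, including its constant, as $\tau\to1$. For $q\geq3$, their difference is exponentially small.
\end{enumerate*}
We do not obtain an exact formula for each fixed $\tau$, and our bounds do not match for small $\tau$.

\subsection{Organization}
Section~\ref{sec:pre} defines the model. Section~\ref{sec:main} states the results and compares them to earlier work. Section~\ref{sec:ex} illustrates the two main ideas by examples. Section~\ref{sec:code} describes the encoder and the decoder. Sections~\ref{sec:p1} and~\ref{sec:p2} contain the proofs of the two main theorems, and the corollaries are derived in the Appendix.

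\section{Preliminaries}
\label{sec:pre}
The alphabet is $\{0,1,\ldots,q-1\}$, and strings are written in bold. A {\em substring} consists of consecutive symbols, whereas a {\em subsequence} is obtained by arbitrary deletions. A {\em run} is a maximal constant substring. Logarithms are of base $2$, and $h$ is the binary entropy function. We refer to three models:
\begin{enumerate}
\item Bursts: at most $z$ intervals, each of at most $w$ positions, are deleted entirely.
\item Localized deletions: at most $z$ intervals (windows), each of at most $w$ positions, are chosen, and any subset of their symbols is deleted.
\begin{example}[Localized Deletions]
Let $z=2$ and $w=3$. Deleting the underlined bits from
$$\bx=1\,[\,\underline0\,1\,\underline1\,]\,0\,0\,[\,1\,\underline0\,1\,]\,0$$
gives $\by=1100110$. The decoder does not see the brackets.
\end{example}
\item Unrestricted deletions: any $zw$ or fewer symbols are deleted.
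\end{enumerate}
In all three models, the deletions are chosen by an adversary who knows the codeword. Two strings are {\em confusable} if they can produce the same received string. A code {\em corrects} the deletions if no two distinct codewords are confusable. The rate of a code with $M$ codewords of length $n$ is $(\log M)/n$ bits per symbol.

\begin{definition}
Let $M_q(n,z,w)$ be the largest size of a code of length $n$ that corrects deletions localized within $z$ windows of size $w$. For $0<\tau<1$, the zero-error capacity is
$$C_q(\tau)=\limsup_{w\to\infty}\,\limsup_{n\to\infty}\frac1n\log M_q\big(n,\lfloor\tau n/w\rfloor,w\big).$$
\end{definition}

Table~\ref{tab} lists the notation.
\begin{table}[h]
\centering
\begin{tabular}{|c|l|}
\hline
Variable & Description\\ \hline
$\bx$, $\by$ & codeword, received string\\ \hline
$z$, $w$ & number of windows, window size\\ \hline
$\tau$, $\eps=1-\tau$ & fractions inside and outside the windows\\ \hline
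$\bv_1,\ldots,\bv_Q$ & markers, of length $\ell$\\ \hline
$\mathcal P$ & set of payloads, of length $L$\\ \hline
$r$ & density of the symbol $1$ in a payload\\ \hline
$K$ & number of blocks too few to forge a marker\\ \hline
$N$, $b$ & number of blocks, block length ($n=Nb$)\\ \hline
\end{tabular}
\caption{Notation.}
\label{tab}
\end{table}

\section{Main Results}
\label{sec:main}
Theorem~\ref{thm:1} gives our codes, and Theorem~\ref{thm:2} gives the converse. The two corollaries combine them.

\begin{theorem}[Codes]
\label{thm:1}
Fix $q\geq2$, $0<\tau<1$, $0<r<1$, an integer $K\geq3$, and a rate $R$ such that
\begin{equation}
\label{eq:R}
0<R<\Big(\eps-\frac1K\Big)\frac{h(r)+(1-r)\log(q-1)}{1+Kr}.
\end{equation}
There are a constant $w_0$ and, for infinitely many $n$, explicit codes of length $n$ with the following properties:
\begin{enumerate}
\item The rate is at least $R$.
\item Encoding and decoding are deterministic and take time polynomial in $n$.
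\item The decoder corrects all deletions localized within $z$ windows of size $w$, whenever $w\geq w_0$ and $zw\leq\tau n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Converse]
\label{thm:2}
Fix $q\geq2$ and $0<\tau<1$, and let
$$E_q(c)=\min\Big\{\log q,\ \log(q-1)+h(c)+2c\log\tfrac{q}{q-1}\Big\}.$$
If $z\to\infty$ and $zw/n\to\tau$, then
\begin{equation}
\label{eq:U}
\frac1n\log M_q(n,z,w)\leq\max_{0\leq c\leq\eps}\frac{\eps-c}{1-c}\,E_q(c)+o(1).
\end{equation}
\end{theorem}

\begin{corollary}[Nonbinary alphabets]
\label{cor:1}
For all $q\geq3$ and $0<\tau<1$,
$$0\leq C_q(\tau)-\eps\log(q-1)\leq4\eps\,(q-1)^{-\tau/\eps}.$$
\end{corollary}

\begin{corollary}[Binary alphabet]
\label{cor:2}
We have $C_2(\tau)>0$ for all $\tau<1$. As $\eps\to0$,
$$C_2(1-\eps)=\frac{\eps^2}{4}\Big(\log\frac1\eps+O\Big(\log\log\frac1\eps\Big)\Big).$$
\end{corollary}

The theorems are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}. They have the following consequences:
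\begin{enumerate}[leftmargin=*]
\item For $q\geq3$ and high noise, the loss relative to the Singleton bound $\eps\log q$ amounts to one letter of the alphabet. For example, if the windows cover $90\%$ of a quaternary codeword, then $0.15849<C_4(0.9)<0.15852$.
\item The binary capacity has a different order of magnitude, since the one remaining letter carries no information by itself.
\item For every fixed $\tau>1/2$, the gap to the Singleton bound is $(1+o(1))\,\eps(\log e)/q$ as $q\to\infty$.
\item We always have $C_q(\tau)<\eps\log q$. Indeed, the function maximized in~\eqref{eq:U} is continuous, and it is smaller than $\eps\log q$ at every $c$.
\end{enumerate}

\begin{remark}
\label{rem:gv}
The usual Gilbert--Varshamov count does not reach high noise. Take the windows to be disjoint. For large $w$, there are $2^{o(n)}$ ways to choose their positions and their numbers of deletions $\delta_i$. A binary string of length $w'-\delta$ has $\sum_{j\leq\delta}\binom{w'}{j}\leq2^{\delta/2}(1+2^{-1/2})^{w'}$ supersequences of length $w'$. Hence, two such choices with the same total $\Delta=\sum_i\delta_i$ account for at most $2^{n-\Delta}\cdot2^{\Delta}(1+2^{-1/2})^{2zw}$ confusable pairs. Tur\'an's theorem gives $C_2(\tau)\geq1-1.544\,\tau$. This is better than~\eqref{eq:R} for small $\tau$, but it gives nothing for $\tau\geq0.65$.
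\end{remark}

{\em Comparison to recent work:}
\begin{enumerate}[leftmargin=*]
\item The codes in~\cite{KE} handle a constant number of windows of size $o(n)$. They assume a uniform message and deletions that are independent of it, and they may fail. Our codes handle any number of long windows, chosen adversarially. On the other hand, they are not systematic, and they are not designed for rates close to $1$.
\item Codes for unrestricted deletions also correct localized deletions, but they require $\tau<1-1/q$. The binary codes of~\cite{BGH} require $\tau<\sqrt2-1$. To our knowledge, the capacity of the localized model at high noise has not been studied before.
\item For bursts, the capacity is $\eps\log q$. Indeed, a string is then confusable with at most $2^{o(n)}q^{zw}$ others, so a greedy code meets the Singleton bound. Thus, as $\eps\to0$, the binary capacities of the three models in Section~\ref{sec:pre} are $\eps$, $(\frac14+o(1))\eps^2\log(1/\eps)$, and $0$.
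\end{enumerate}

\section{Examples}
\label{sec:ex}
Our codes place {\em markers} between the pieces of data. A marker should be hard to obtain from the other markers by deletions. We achieve this by letting the number of zeros and the number of runs of zeros vary in opposite directions.

\begin{example}[Markers]
Consider the following two strings of length $32$:
$$\bv_1=(1^70)^4,\qquad\bv_2=(1^{12}0^4)^2.$$
The string $\bv_2$ has only two runs of zeros, so it can supply at most two of the four periods of $\bv_1$. The string $\bv_1$ has only four zeros, so it can supply at most one of the two periods of $\bv_2$. Both consist mostly of ones, so data containing few ones can supply little of either.
\end{example}

The converse shows that some symbol has to be locally rare, as the symbol $1$ is in this data. An {\em arch} is a string that contains all $q$ symbols and whose last symbol occurs in it only once~\cite{Heb}. A concatenation of $s$ arches contains every string of length $s$ as a subsequence, since we may pick one symbol from each arch.

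\begin{example}[Confusion]
\label{ex:conf}
Let $q=2$, and consider the following strings, where arches are shown in parentheses:
\begin{align*}
\bx&=(001)(10)\ \mathbf{11}\ (01)(110)\ 00,\\
\bx'&=(10)(001)\ \mathbf{01}\ (110)(01)\ \mathbf{10}.
\end{align*}
Both can produce $\by=01\,11\,10$ while their bold parts stay untouched. The arches of each string are used to imitate the untouched parts of the other.
\end{example}

\section{Encoding and Decoding for Localized Deletions}
\label{sec:code}
Our construction is a concatenated code. We first recall the outer code.

\begin{theorem}[\cite{HS17,HS18}]
\label{thm:HS}
For all $\delta,\eta\in(0,1)$, there are a finite alphabet $\Gamma$ and an explicit family of codes over $\Gamma$, with lengths $N\to\infty$ and at least $|\Gamma|^{(1-\delta-\eta)N}$ codewords, that can be encoded, and decoded from a total of $\delta N$ insertions and deletions, in polynomial time.
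\end{theorem}

Given $q,\tau,r,K$, and $R$, we choose constants in the following order. First, $\eta>0$ is small, $Q=\lceil1/\eta\rceil\geq2$, and
$$\delta=\tau+1/K+4\eta<1.$$
This fixes the outer code. Next, $\Lambda>5K$ is a large integer. Finally, $\sigma$ is an integer that is large compared to all the previous constants, and $L=\sigma^2$.

\subsection{Encoding}
\subsubsection{Markers}
Let $\ell$ be the smallest multiple of $\Lambda^{2Q+2}$ such that
\begin{equation}
\label{eq:ell}
K(rL+1)\leq(1-5K/\Lambda)\,\ell.
\end{equation}
For $i=1,\ldots,Q$, the marker of type $i$ is $\bv_i=(1^{\alpha_i}0^{\beta_i})^{m_i}$, where
$$m_i=\Lambda^{Q+1-i},\quad\beta_i=\ell/m_i^2,\quad\alpha_i=\ell/m_i-\beta_i.$$
Thus $\bv_i$ has length $\ell$, it has $m_i$ runs of zeros, and it has $\ell/m_i$ zeros. Since $m_i\geq\Lambda$,
\begin{equation}
\label{eq:ab}
\alpha_im_i\geq(1-1/\Lambda)\,\ell,\qquad\beta_i\leq\ell/\Lambda^2.
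\end{equation}

\subsubsection{Payloads}
Consider the strings that consist of $\sigma$ segments of length $\sigma$, each containing exactly $\lfloor r\sigma\rfloor$ ones. No segment is constant, so all runs are shorter than $2\sigma$. Let
$$g=4\sigma(2\Lambda^Q+2).$$
Among these strings, we greedily select a maximal set $\mathcal P$ in which no two strings have a common subsequence of length $L-g$. Let $J=\lfloor\log|\mathcal P|/\log|\Gamma|\rfloor$. We shrink $\mathcal P$ to size $|\Gamma|^J$ and identify it with $\Gamma^J$.

\subsubsection{Blocks}
Let $D=\ell/\Lambda$. The block with type $i$ and payload $\bp\in\mathcal P$ is
$$B(i,\bp)=\bv_i\ \bp\ 1\ 0^D.$$
Its length is $b=\ell+L+1+D$. We call $\bp\,1\,0^D$ the {\em tail} of the block. A tail contains at most $rL+1$ ones.

\subsubsection{Codewords}
The message is encoded into $J$ codewords of the outer code. Reading them in parallel gives a sequence $(\bp_1,\ldots,\bp_N)\in\mathcal P^N$. The codeword is
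$$\bx=B(i_1,\bp_1)\cdots B(i_N,\bp_N),\qquad i_t\equiv t\pmod Q.$$

\subsection{Decoding}
\noindent$(a)$ The decoder finds all substrings of $\by$ of the form $B(i,\bp)$. We call them {\em candidates}. Claim~\ref{cl:disj} below shows that they are pairwise disjoint.

\noindent$(b)$ It groups the candidates into {\em chains}. A chain is a maximal sequence of candidates in which each one starts immediately after the previous one and has the next type modulo $Q$. Chains with fewer than $Q$ candidates are discarded.

\noindent$(c)$ It lists the payloads of the remaining candidates from left to right, and applies the outer decoder to each of the $J$ coordinates of this list.

\subsection{Discussion}
\subsubsection{The trade-off}
We will show that the list in step $(c)$ has about $\eps N$ correct entries or more, and at most about $N/K$ other entries. This explains the factor $\eps-1/K$ in~\eqref{eq:R}. In the binary case, the information is carried by the positions of the ones in the payloads. These make up roughly a $1/K$ fraction of the codeword, and they are also the material from which markers can be forged. The rate is then about $(\eps-1/K)(\log K)/K$, which is largest near $K=2/\eps$.

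\subsubsection{Earlier ideas}
Concatenation with runs of zeros as separators is standard for deletion codes~\cite{SZ,GW}, and making blocks non-overlapping by a reserved pattern goes back to~\cite{Gil}. The greedy choice of $\mathcal P$ follows~\cite{L66}. Strings whose periods grow geometrically were used in~\cite{BM,BGH,GL}. For balanced strings of this kind, a rapidly oscillating string contains a slowly oscillating one of about half its length. We need containment to fail by an arbitrarily large factor in both directions, which is why the number of zeros in our markers also varies geometrically.

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:p1}
\subsection{Rate}
The number of strings from which $\mathcal P$ is selected is
$$\Big(\tbinom{\sigma}{\lfloor r\sigma\rfloor}(q-1)^{\sigma-\lfloor r\sigma\rfloor}\Big)^{\sigma}.$$
Each greedy choice excludes at most $\binom Lg^2q^g=2^{O(\sigma\log\sigma)}$ of them. Hence, as $\sigma\to\infty$,
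\begin{align*}
(\log|\mathcal P|)/L&\to h(r)+(1-r)\log(q-1),\\
b/L&\to1+Kr\,\frac{1+1/\Lambda}{1-5K/\Lambda}.
\end{align*}
The rate is at least $(\eps-1/K-5\eta)(\log|\mathcal P|)/b$. By~\eqref{eq:R}, this exceeds $R$ when $\eta$ is small enough and $\Lambda$ and $\sigma$ are large enough.

\subsection{Complexity}
The block length $b$ and the set $\mathcal P$ do not depend on $n$. Apart from $J$ calls to the outer encoder or decoder, both algorithms take linear time.

\subsection{Correctness}
The analysis uses three properties of the blocks. We state them here and prove them in the next subsection.

\begin{claim}
\label{cl:disj}
In any string, two occurrences of blocks that start at different positions are disjoint.
\end{claim}

\begin{claim}
\label{cl:forge}
The marker $\bv_i$ is not a subsequence of any concatenation, in any order, of at most $K$ tails and at most $K$ markers of types other than $i$.
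\end{claim}

\begin{claim}
\label{cl:pay}
If $\bp,\bp'\in\mathcal P$ and $\bp'$ is a subsequence of $B(i,\bp)\,\bv_j$ for some $i$ and $j$, then $\bp'=\bp$.
\end{claim}

Let $w_0=b(Q+2)/\eta$, and assume that $N\geq(Q+2)/\eta$. Fix a codeword and a pattern of localized deletions with $w\geq w_0$ and $zw\leq\tau Nb$. Then
\begin{equation}
\label{eq:z}
(z+1)(Q+2)\leq2\eta N.
\end{equation}

Every symbol of $\by$ comes from a definite position of $\bx$. A candidate of type $i$ is {\em anchored} if at least one symbol of its marker comes from the marker of a transmitted block $t$ with $i_t=i$. In this case, we fix one such symbol and call $t$ the {\em anchor}. All other candidates are {\em forged}. The anchors are nondecreasing from left to right.

From now on, we consider only the candidates that survive step $(b)$. Such a candidate is {\em good} if it has an anchor $t$, and the next candidate in its chain has the anchor $t+1$. Otherwise, it is {\em bad}.

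\subsubsection{Good candidates are correct}
The payload of a good candidate with anchor $t$ lies between a symbol from the marker of block $t$ and a symbol from the marker of block $t+1$. By Claim~\ref{cl:pay}, it equals $\bp_t$. Moreover, every later anchor is at least $t+1$. Therefore, the payloads of the good candidates form a subsequence of $(\bp_1,\ldots,\bp_N)$.

\subsubsection{The number of good candidates}
The windows meet at most $z(w/b+2)\leq\tau N+2z$ blocks. The other blocks form at most $z+1$ groups of consecutive blocks. A group of $u\geq Q$ blocks appears in $\by$ within a surviving chain, and each of its blocks is anchored at itself. All of them except possibly the last are good. So a group of any size $u$ gives at least $u-Q$ good candidates. By~\eqref{eq:z}, the number $G$ of good candidates satisfies
\begin{equation}
\label{eq:G}
G\geq N-\tau N-2z-(z+1)Q\geq(\eps-2\eta)N.
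\end{equation}

\subsubsection{The number of bad candidates}
There are three kinds of bad candidates.

{\em Case 1: The candidate is forged.} By Claim~\ref{cl:forge}, its marker uses symbols from at least $K+1$ transmitted blocks. Hence, the indices of the blocks that supply the first and the last symbol of this marker differ by at least $K$. These index intervals have disjoint interiors for different candidates. So there are at most $N/K$ forged candidates.

{\em Case 2: The candidate is the last anchored one in its chain.} By Claim~\ref{cl:disj}, there are at most $N$ candidates, and hence at most $N/Q$ surviving chains. So this case occurs at most $N/Q$ times.

{\em Case 3: The candidate has an anchor $t$, and the next anchored candidate in its chain comes $d\geq1$ places later and has an anchor $t'$.} The types in a chain are consecutive, so
$$t'-t\equiv d\pmod Q.$$
If $d=1$, then $t'-t\geq0$, and $t'-t\neq1$ because the candidate is bad. Hence $t'-t>Q$. If $d\geq2$, then $d-1$ forged markers lie between the two anchoring symbols. As in Case~1, this gives
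$$t'-t\geq K(d-1)>d,$$
where we used $K\geq3$. The congruence again yields $t'-t>Q$. The intervals $[t,t']$ have disjoint interiors, so this case occurs at most $N/Q$ times.

In total, there are at most $(1/K+2\eta)N$ bad candidates. By~\eqref{eq:G}, the list in step $(c)$ can be obtained from $(\bp_1,\ldots,\bp_N)$ by at most
$$(N-G)+(1/K+2\eta)N\leq\delta N$$
deletions and insertions. The same holds in each of the $J$ coordinates. By Theorem~\ref{thm:HS}, the message is recovered.

\subsection{Proof of Claims~\ref{cl:disj}, \ref{cl:forge}, and~\ref{cl:pay}}
\begin{proof}[Proof of Claim~\ref{cl:disj}]
By~\eqref{eq:ab}, a run of zeros in $\bv_i\bp$ has length at most $\ell/\Lambda^2+2\sigma$. This is less than $D$ for large $\sigma$, because $\ell\geq Kr\sigma^2$. So a block starts with a one, and it contains $0^D$ only as its suffix.

Suppose that two occurrences overlap. Then the first ends inside the second, before the last position of the second. The final $0^D$ of the first occurrence either covers the initial one of the second, or lies within the second without being its suffix. Both are impossible.
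\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:forge}]
Suppose that $\bv_i$ is embedded in such a concatenation, which has at most $2K$ pieces. We count the $m_i$ periods $1^{\alpha_i}0^{\beta_i}$ according to where they are placed.

Fewer than $2K\leq2Km_i/\Lambda$ periods use more than one piece.

Consider the periods that lie entirely within one marker $\bv_j$. Their last zeros belong to different runs of $\bv_j$, since they are separated by ones. So if $j>i$, there are at most $m_j\leq m_i/\Lambda$ such periods. If $j<i$, counting zeros bounds their number by
$$\frac{\ell/m_j}{\beta_i}=\frac{m_i^2}{m_j}\leq\frac{m_i}{\Lambda}.$$
Thus, at most $Km_i/\Lambda$ periods lie within markers.

Finally, the tails contain at most $K(rL+1)$ ones in total. By~\eqref{eq:ell} and~\eqref{eq:ab}, the number of periods that lie within tails is at most
$$\frac{K(rL+1)}{\alpha_i}\leq\frac{1-5K/\Lambda}{1-1/\Lambda}\,m_i\leq\Big(1-\frac{4K}\Lambda\Big)m_i.$$
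The three counts add up to at most $(1-K/\Lambda)m_i<m_i$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:pay}]
Split $\bp'$ into three parts that are subsequences of $\bv_i$, of $\bp$, and of $1\,0^D\bv_j$, respectively. The first and the third part have at most $2\Lambda^Q+2$ runs each. All runs of $\bp'$ are shorter than $2\sigma$, so these two parts have total length at most $g$. The middle part is then a common subsequence of $\bp$ and $\bp'$ of length at least $L-g$. By the choice of $\mathcal P$, we have $\bp'=\bp$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:p2}
We assign to every string a {\em signature}, in such a way that strings with equal signatures are confusable. The size of a code is then at most the number of signatures. As in the Singleton bound, the signature records a part of the string. If the string has many arches, a short part suffices, by the idea of Example~\ref{ex:conf}. If it has few arches, the recorded part has low entropy.

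\subsection{Signatures}
Fix $0<\gamma<\tau$, and let $s=\lceil\sqrt{wn}\,\rceil$. Since $z\to\infty$, we have $w=o(n)$. Therefore,
\begin{equation}
\label{eq:s}
w=o(s),\qquad\sqrt n\leq s=o(n).
\end{equation}
A {\em cell} consists of $s$ arches followed by $s$ arbitrary symbols, which we call its {\em free part}. Reading from the left, every string $\bx$ of length $n$ splits uniquely into $\kappa\geq0$ cells and a remainder, which is a proper prefix of a cell. Let
$$c=\frac{s\kappa}{n},\quad\phi=\max\Big\{0,\frac{\eps+\gamma-c}{1-c}\Big\},\quad m=\lceil\phi n\rceil.$$
A cell has at least $3s$ symbols, so $c\leq1/3$.

Let $T$ be the set of the last positions of the $\kappa$ cells. By averaging, some cyclic interval of $m$ positions contains at most $\kappa m/n$ elements of $T$. Let $S$ be the first such cyclic interval. The quantities $\kappa$, $c$, $m$, and $S$ depend only on $T$. The signature of $\bx$ consists of $T$ and the restriction of $\bx$ to $S$.

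Both $S$ and its complement are unions of at most two ordinary intervals. A cell that meets $S$ either ends in $S$, or contains the last position of one of the intervals of $S$. Hence,
\begin{equation}
\label{eq:meet}
\text{at most }\kappa m/n+2\text{ cells meet }S.
\end{equation}

\begin{claim}
\label{cl:conf}
For large $n$, any two strings with the same signature are confusable.
\end{claim}

\begin{claim}
\label{cl:count}
For each $T$, there are at most $2^{mE_q(c)+o(n)}$ possible restrictions to $S$, where the term $o(n)$ is uniform in $T$.
\end{claim}

We first finish the proof using these claims. By~\eqref{eq:s}, there are at most $(n+1)^{n/s}=2^{o(n)}$ possible sets $T$. Therefore,
$$\frac1n\log M_q(n,z,w)\leq\max_{0\leq c\leq\eps+\gamma}\frac{\eps+\gamma-c}{1-c}\,E_q(c)+o(1).$$
Letting $\gamma\to0$ gives~\eqref{eq:U}.

\subsection{Proof of Claim~\ref{cl:conf}}
Let $\bx$ and $\bx'$ have the same signature. Their cells occupy the same positions. The cells that are disjoint from $S$ form at most two groups of consecutive cells. On a group of $k$ cells, write the two strings as
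$$\ba_1\bff_1\cdots\ba_k\bff_k\quad\text{and}\quad\ba'_1\bff'_1\cdots\ba'_k\bff'_k,$$
where $\bff_j$ and $\bff'_j$ are the free parts. Each $\ba_j$ and each $\ba'_j$ contains all strings of length $s$ as subsequences. So both strings can be reduced to
$$\bff'_1\,\bff_1\,\bff'_2\,\bff_2\cdots\bff_{k-1}\,\bff'_k.$$
In $\bx$, we reduce each $\ba_j$ to $\bff'_j$ and delete $\bff_k$. In $\bx'$, we delete $\ba'_1$ and reduce each $\ba'_{j+1}$ to $\bff_j$. In both strings, at least $k-1$ free parts are untouched.

We do this on each group, leave $S$ untouched, and delete all the remaining symbols. The two received strings are equal. By~\eqref{eq:meet}, the set $S$ and the untouched free parts contain, in each string, at least
$$m+s\Big(\kappa-\frac{\kappa m}{n}-4\Big)=m+c(n-m)-4s\geq(\eps+\gamma)n-4s$$
positions. They form at most $\kappa+2$ intervals. Thus, all deletions lie within at most $\kappa+3$ intervals of total length at most $(\tau-\gamma)n+4s$. By~\eqref{eq:s}, these intervals can be covered by at most
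$$\frac{(\tau-\gamma)n+4s}{w}+\frac ns+3=(\tau-\gamma+o(1))\frac nw$$
windows. This is at most $z$ for large $n$.\hfill$\square$

\subsection{Proof of Claim~\ref{cl:count}}
The bound $q^m$ is trivial, so we prove the bound given by the second term in $E_q(c)$. Let $p=cm+3s$. By~\eqref{eq:meet}, and allowing for the remainder, at most $p$ positions of $S$ end an arch, and at most $p$ positions of $S$ are free.

We first specify these positions. The free positions in the cells are determined by $T$, and there are at most $n+1$ possibilities for those in the remainder. Since $c\leq1/3$, the number of possibilities for the arch ends in $S$ is at most
$$\sum_{j\leq cm}\binom mj\cdot\sum_{j\leq3s+1}\binom nj\leq2^{mh(c)+o(n)}.$$

These choices split the nonfree positions of $S$ into intervals, each of which is a part of a single arch, or of the incomplete arch at the end of $\bx$. An interval of length $u$ that ends an arch has at most $q(q-1)^{u-1}$ possible contents, because its last symbol does not occur earlier in it. There are at most two other intervals, since each of them ends an interval of $S$. Such an interval misses some symbol, so it has at most $q(q-1)^u$ possible contents. A free position has $q$ possible values. Hence, the number of ways to fill in the symbols is at most
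$$q^2\,(q-1)^m\Big(\frac q{q-1}\Big)^{2p}.$$
Multiplying these bounds and using $s=o(n)$ proves the claim.\hfill$\square$

\section{Conclusion}
We showed that deletions localized within long windows can be corrected at a positive rate, with zero error and in polynomial time, as long as a constant fraction of the codeword stays outside the windows. We also found the leading term of the capacity at high noise for every alphabet. Two questions remain open. The first is the capacity at low noise, where Remark~\ref{rem:gv} and Theorem~\ref{thm:2} leave a gap. The second is how long the windows must be. Our constant $w_0$ is very large, and we did not try to optimize it.

\appendix[Proof of Corollary~\ref{cor:1} and Corollary~\ref{cor:2}]
Let $\theta=q/(q-1)$. Since $h(c)\leq c\log(e/c)$, we have
\begin{equation}
\label{eq:E}
E_q(c)\leq\log(q-1)+c\log(e\theta^2/c).
\end{equation}

Let $q\geq3$. The lower bound in Corollary~\ref{cor:1} follows from Theorem~\ref{thm:1} by letting $r\to0$ and then $K\to\infty$. For the upper bound, note that $(\eps-c)/(1-c)\leq\eps-\tau c$. By~\eqref{eq:E}, the function maximized in~\eqref{eq:U} is at most
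$$\eps\log(q-1)+\eps c\log\frac{eA}{c},\qquad A=\theta^2(q-1)^{-\tau/\eps}.$$
The maximum of $c\log(eA/c)$ is $A\log e$, and $\theta^2\log e<4$. This proves Corollary~\ref{cor:1}.

Let $q=2$. In Theorem~\ref{thm:1}, take $K=\lceil2/\eps\rceil$ and $r=\eps\log(1/\eps)$. Then $K\geq3$, $0<r<1$, and
$$C_2(1-\eps)\geq\frac\eps2\cdot\frac{\log(1/r)}{K+1/r}>0.$$
As $\eps\to0$, we have $K+1/r=(2/\eps)(1+O(1/\log(1/\eps)))$. Hence,
$$C_2(1-\eps)\geq\frac{\eps^2}4\Big(\log\frac1\eps-\log\log\frac1\eps-O(1)\Big).$$
For the upper bound, write $c=t\eps$ with $0\leq t\leq1$. By~\eqref{eq:E}, the function maximized in~\eqref{eq:U} is at most
$$\frac{\eps^2}{1-\eps}\,t(1-t)\Big(\log\frac{4e}{\eps}+\log\frac1t\Big)\leq\frac{\eps^2}4\Big(\log\frac1\eps+O(1)\Big).$$
This proves Corollary~\ref{cor:2}.

\end{document}
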